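\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cB}{\mathcal B}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\Oh}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\wS}{\widetilde S}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\hcf}{hcf}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wt}{wt}

\newtheorem{ingredient}{Ingredient}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}

\newcommand{\QED}{\ifhmode\unskip\nobreak\fi\quad\ensuremath{\mathrm{QED}}}
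\newenvironment{pf}{\par\noindent{\bf Proof}\quad}{\QED\par\medskip}

\title{A sharp bound for Fano 3-folds of index 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a Fano 3-fold of index 2, with $\Q$-factorial terminal
singularities and Picard number 1, and let $\sigma=\sum(r-1)$ be the
singular rank of its basket. We prove that $h^0(X,-K_X)+\sigma\le21$
unless $X$ is the quintic del Pezzo 3-fold, and that this is sharp.
No hypothesis on the members of $|{-}K_X|$ or on torsion in the class
group is needed. It follows that at most 711 of the 1492 Hilbert series
of Brown and Suzuki occur.
\end{abstract}

\section{Introduction}

All varieties are defined over $\C$.

\begin{definition}
A {\em Fano 3-fold} is a projective 3-fold $X$ with $\Q$-factorial terminal
singularities, Picard number 1 and ample anticanonical class. It has
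{\em index 2} if $-K_X\sim2A$ for a Weil divisor $A$ that generates
$\Cl(X)$ modulo torsion.
\end{definition}

The Hilbert series $\sum h^0(X,nA)t^n$ of such a 3-fold depends only on
the {\em genus} $g=h^0(X,A)-2$ and the basket $\cB$, which consists of
points $\frac1r(a,-a,2)$ with $r$ odd. The {\em singular rank}
$\sigma=\sum_\cB(r-1)$ is therefore even. We write $V_5$ for the
nonsingular del Pezzo 3-fold of degree~5.

Brown and Suzuki \cite{BS} found 1492 candidates for the Hilbert series
and realised 36 of them in codimension $\le3$. Further examples are
constructed in \cite{PR}, \cite{Du}, \cite{CD}, \cite{Ca} and \cite{Kh}.
In the other direction, Prokhorov and Reid \cite{PR} showed that only four
series occur with $g\ge3$. Liu and Liu \cite{LL} proved that
$c_1^3<3c_1c_2$, so that only the 1413 candidates called stable in
\cite{BS} need be considered. These two results leave at most 1325 series.
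Inequalities of this kind are refined in \cite{Li}, and Khrabrov \cite{Kh}
studies the case in which $\Cl(X)$ has torsion.

We remove more than half of the original list.

\begin{thm}
\label{thm!main}
At most 711 power series occur as the Hilbert series of a Fano 3-fold of
index~2. By genus, the bounds are as follows.
\[
\begin{array}{r|ccccccccc}
g&-2&-1&0&1&2&3&4&5&\ge6\\
\hline
\text{candidates in \cite{BS}}&337&470&303&174&97&54&28&14&15\\
\text{new bound}&252&271&125&44&15&2&1&1&0
\end{array}
\]
\end{thm}

The columns with $g\ge3$ are those of \cite{PR}. The others come from a
single inequality.

\begin{thm}
\label{thm!ineq}
Every Fano 3-fold $X$ of index 2 other than $V_5$ satisfies
\[
h^0(X,-K_X)+\sigma\le21.
\]
Equality holds for a quotient of $V_5$ by $\Z/5$. In particular, if
$|A|$ is empty then $h^0(X,-K_X)\le3$, and this bound is also attained.
\end{thm}

It was observed in \cite{BS} that $\sigma\le19$ is necessary for
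$|{-}K_X|$ to contain a K3 surface. By itself this excludes no candidate,
since such a surface is not given. We produce one after deforming $X$,
and then compare the dimension of $|{-}K_X|$ with the number of moduli
of the surface.

\begin{thm}
\label{thm!geom}
A Fano 3-fold of index 2 with $h^0(-K)\ge2$ deforms to one, say $X$, that
has only quotient singularities, has a quasismooth K3 surface in
$|{-}K_X|$, and satisfies
\[
h^0(X,-K_X)+\sigma\le20+\dim\Aut X.
\]
If $\cB$ is not empty and $h^0(X,-K_X)\ge4$, then $\dim\Aut X\le1$.
\end{thm}

Sano \cite{Sa2} obtains the K3 surface when some anticanonical divisor has
isolated singularities, so our task is to rule out singular curves.
The inequality builds on Beauville's study \cite{Be} of the moduli of
anticanonical K3 surfaces. The last assertion uses the cell decomposition
of Bia\l ynicki-Birula \cite{BB}, and localisation at fixed points in the
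manner of Tolman \cite{To}.

Theorem~\ref{thm!main} is still only an upper bound: we do not decide which
of the 711 series occur. Nor do we classify the cases of equality in
Theorem~\ref{thm!ineq}, or produce a K3 section when $h^0(-K_X)=1$.

Section~\ref{sec!ex} gives the extremal examples.
Section~\ref{sec!bound} establishes four ingredients and deduces
Theorems~\ref{thm!ineq} and~\ref{thm!geom}. The candidates are counted in
section~\ref{sec!list}.

\section{Examples}
\label{sec!ex}

\paragraph{The quintic del Pezzo 3-fold and its quotient}
By \cite{MU}, $V_5$ is the closure of the $\mathrm{PGL}_2$-orbit of
$xy(x^4-y^4)$ in the space $\PP^6$ of binary sextics. It has
$h^0(-K)=23=20+\dim\Aut V_5$. The diagonal torus has four fixed points
$y^6$, $xy^5$, $x^5y$, $x^6$, with weights
\[
(1,2,3),\quad(-1,1,4),\quad(1,-1,-4),\quad(-1,-2,-3).
\]
These are prime to 5, so the subgroup $\Z/5$ has the same fixed points.
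The quotient is a Fano 3-fold of index~2, which also appears in \cite{Kh}.
It has
\[
A^3=1,\qquad
\cB=\left\{2\times\tfrac15(1,4,2),\ 2\times\tfrac15(2,3,2)\right\}.
\]
Ingredient~\ref{ing!RR} below gives $g=-1$ and $h^0(-K)=5$. Thus
$h^0(-K)+\sigma=21$.

\paragraph{An example with $|A|$ empty}
Let $\Z/5$ act by $x_i\mapsto\eps^ix_i$, with $\eps^5=1$, on the
nonsingular double solid
\[
w^2=x_1^3x_2+x_2^3x_4+x_4^3x_3+x_3^3x_1.
\]
(Quotients of this kind are treated systematically in \cite{Kh}.)
The quotient has index 2 and basket $4\times\frac15(2,3,2)$. There is no
invariant in degree~1, and those in degree 2 are spanned by
$x_1x_4,x_2x_3,w$. So $g=-2$ and $h^0(-K)=3$.

\paragraph{A candidate that does not occur}
Take $g=0$ and $\cB=\{\frac1{19}(1,18,2)\}$. Here
$c_1^3=\frac34c_1c_2$. Since $V_5$ has $c_1^3=\frac53c_1c_2$, no bound on
this ratio can exclude the candidate, and its singular rank 18 is
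allowed on a K3 surface. But $h^0(-K)=4$, so Theorem~\ref{thm!ineq}
excludes it.

\section{Bounding the anticanonical system}
\label{sec!bound}

Throughout, $X$ is a Fano 3-fold of index 2 and $L=-K_X$. The {\em degree}
of a Weil divisor $D$ is the integer with $D\equiv(\deg D)A$. As $\Pic(X)$
is torsion free and all local indexes are odd, the torsion subgroup of
$\Cl(X)$ has odd order. We use the known facts
\begin{equation}
\label{eq!known}
Lc_2=24-\sum_\cB\Bigl(r-\frac1r\Bigr)>0,\qquad L^3<3Lc_2,\qquad h^0(L)\ge1,
\end{equation}
from \cite{Ka}, \cite{LL} and \cite{BS} respectively.

\subsection{Riemann--Roch and deformations}

Rewrite each point of $\cB$ as $\frac1r(1,-1,2m)$, where $0<m<r/2$ and
$am\equiv\pm1$ mod $r$. The local class of $A$ in $\Z/r$ is then $m$.
Put $\mu=\sum_\cB m$.

\begin{ingredient}[Riemann--Roch]
\label{ing!RR}
We have
\[
A^3=g+\sum_\cB\frac{m(r-m)}{2r}
\quad\text{and}\quad
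h^0(L)=4g+3+\mu.
\]
The general member of $|L|$ is reduced and irreducible.
\end{ingredient}

\begin{pf}
For a Weil divisor $D$ with local classes $i\in[0,r-1]$, Reid's formula
\cite{Re} gives
\begin{equation}
\label{eq!RR}
\chi(D)+\chi(-D)=2+\tfrac12LD^2-\sum_\cB\frac{i(r-i)}{2r}.
\end{equation}
We have $\chi(-L)=-1$, and $\chi(-D)=0$ if $\deg D=1$. Taking $D=A$ and
$D=L$ gives the two formulas. Suppose $L\sim D_1+D_2$ with $D_1,D_2$
effective and nonzero, so that both have degree~1. The function
$i(r-i)$ is subadditive on $\Z/r$, so \eqref{eq!RR} gives
\[
\dim|L|\ge\dim|D_1|+\dim|D_2|+LD_1D_2>\dim|D_1|+\dim|D_2|.
\]
There are only finitely many classes of degree 1, and the last assertion
follows.
\end{pf}

Since the local indexes are odd, $X$ deforms to a 3-fold whose
singularities are exactly the points of $\cB$, by \cite{Sa1}.
Small deformations of a terminal Fano variety preserve $\Q$-factoriality
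and the Picard number; see \cite{KM}, 12.1 and \cite{dFH}. The class $A$
extends, because it differs from a multiple of $K_X$ by a Cartier divisor.
It remains primitive, because $A^2D$ is preserved under specialisation of a
divisor $D$. The Hilbert series is unchanged.

So from now on $X$ has only quotient singularities. We treat it as an
orbifold: sheaves of forms, vector fields and ideals are defined on the
smooth charts, and we use Hodge theory, duality and the vanishing theorems
in this setting. A divisor is {\em quasismooth} if it is smooth on the charts.

The tangent sheaf is $\Theta_X=\Omega^2_X(L)$, so $H^2(\Theta_X)=0$.
Also $H^1(L)=0$. Hence the pairs consisting of a small deformation of $X$
and a section $f$ of $L$ are parametrised by a connected manifold, and this
family is complete at every point. We call $(X,f)$ {\em general} if it
lies outside a suitable subset of measure zero, and we write $S=(f=0)$.

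\subsection{K3 sections}

\begin{ingredient}[Singular rank]
\label{ing!K3}
If $h^0(L)\ge2$ and $(X,f)$ is general, then $S$ is a quasismooth K3
surface and $\sigma\le18$. If $h^0(L)=1$ then $\sigma\le20$.
\end{ingredient}

We start from the following result.

\begin{thm}[\cite{Sa2}]
If $S\in|L|$ has only isolated singularities, then $(X,S)$ deforms to a
pair in which the surface is quasismooth.
\end{thm}

A quasismooth $S$ is a K3 surface whose minimal resolution has $\sigma$
exceptional curves. This forces $\sigma\le19$, and so $\sigma\le18$.
Quasismoothness is a Zariski open condition. We therefore suppose that
$(X,f)$ is general and that $S$ is singular along a curve, and derive a
contradiction if $h^0(L)\ge2$ or $\sigma\ge22$.

\paragraph{A curve of negative degree}
Let $\pi\colon\wS\to S$ be a resolution on which the pullback of $A$,
again written $A$, has normal crossing fractional part. The adjoint ideal
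$\mathfrak a\subset\Oh_X$ of $S$ (\cite{La}, 9.3.E) gives exact sequences
\begin{equation}
\label{eq!adj}
0\to\Oh_X((k-2)A)\to\mathfrak a(kA)\to
\pi_*\Oh(K_{\wS}+\lceil kA\rceil)\to0.
\end{equation}
Thus $\mathfrak a(kA)$ has no higher cohomology for $k\ge1$, and
$H^2(\mathfrak a)=0$ because $S$ is irreducible. Since $S$ is general,
$\mathfrak a$ contains the base ideal $\mathfrak b$ of $|L|$.
Let $\Sigma$ be the purely 1-dimensional part of the subscheme defined by
$\mathfrak a$. Its components are the singular curves of $S$, and we get
\begin{equation}
\label{eq!cond}
\begin{gathered}
H^1(\Oh_\Sigma(kA))=0\ \text{ for }k\ge0,\qquad H^0(\Oh_\Sigma(L))=0,\\
h^1(\Oh_\Sigma(-A))\le h^0(\wS,\lfloor A\rfloor).
\end{gathered}
\end{equation}
In particular, each reduced component $\Gamma$ of $\Sigma$ is isomorphic to $\PP^1$.

Choose a general local section of $L$ at each singular point of $X$.
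Let $\mathcal M\subset\Oh_\Sigma(L)$ be the subsheaf generated by these
sections at those points and equal to $\Oh_\Sigma(L)$ elsewhere. It is an
invertible sheaf on the underlying curve; write $d(\Gamma)$ for its degree
on $\Gamma$. If every $d(\Gamma)\ge0$, then
$h^0(\mathcal M)\ge\chi(\Oh_\Sigma)\ge1$, against \eqref{eq!cond}. So we
may fix a component with
\begin{equation}
\label{eq!neg}
d(\Gamma)<0.
\end{equation}

\begin{lem}
\label{lem!q}
If $h^0(L)\ge2$ then $\wS$ is rational.
\end{lem}

\begin{pf}
On the normalisation of $S$, the conductor is a nonzero effective
anticanonical divisor. So $\wS$ is birationally ruled. Suppose it has a
ruling $p\colon\wS\to B$ over a curve of genus $q>0$, with general
fibre~$\ell$.

Take a log resolution $W\to X$ of $|L|$, and write
$L=M+\sum c_EE$ and $K_W=K_X+\sum a_EE$, with $|M|$ free and
$\wS\in|M|$. Here $a_E>0$ and $c_E-a_E\in\Z$. If $\Phi$ is the morphism
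given by $|M|$, then Koll\'ar's vanishing theorem \cite{Ko} gives
\[
q=h^1(K_W+M)=h^0(R^1\Phi_*\omega_W\otimes\Oh(1)).
\]
So $\Phi$ is not generically finite. If its image is a surface, let $W'$
be a resolution of its Stein factorisation. By \cite{Ko} the sheaf
$R^1\Phi_*\omega_W$ is the direct image of $\omega_{W'}$, so $q$ is the genus
of the image of $\wS$ in the rational surface $W'$. In every case, then,
$M\ell=0$. By adjunction $\sum(c_E-a_E)E\ell=2$. Hence $A\ell>1$, and some
$E$ meeting $\ell$ has $c_E>1$.

For $k=1,2$ the bundle $\cV_k=p_*\Oh(K_{\wS}+\lceil kA\rceil)$ has rank
$\ge k$, and $H^1(\cV_k\otimes\alpha)=0$ for all $\alpha\in\Pic^0B$.
Any quotient bundle $\mathcal Q$ of rank $n>0$ has the same vanishing. The
spaces $H^0(\mathcal Q\otimes\alpha)$ then form a bundle on $\Pic^0B$ with
total Chern class $e^{-n\theta}$, where $\theta$ is the theta divisor.
Its $q$th Chern class is nonzero, so $\chi(\mathcal Q)\ge q$.

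By \eqref{eq!adj}, $H^0(\cV_2)=H^0(L)/\C f$. As $M\ell=0$, these sections
all lie in one line subbundle $\mathcal L$. Then
$h^1(\mathcal L)\ge h^0(\cV_2/\mathcal L)\ge q$, which forces
$\mathcal L=\Oh_B$ and $\chi(\cV_2)=1$. On the other hand
$\chi(\cV_1)\ge1$, so by \eqref{eq!adj} there is a nonzero
$x\in H^0(X,A)$. It vanishes along $E$ to order at least $c_E/2>1/2$.
Therefore the injection $x\colon\cV_1\to\cV_2$ has cokernel of positive
rank, and $\chi(\cV_2)\ge2$, a contradiction.
\end{pf}

Let $\Theta'\subset\Theta''\subset\Theta_X$ be the sheaves of vector fields
tangent to $S$ and to $\Gamma$ respectively.

\begin{lem}
\label{lem!obs}
If $h^0(L)\ge2$ then $H^2(\Theta'')=0$.
\end{lem}

\begin{pf}
We first show that $H^2(\Theta')=0$, using
\[
0\to\Omega^2_X\to\Theta'\to\Theta_S\to0.
\]
The normalisation $S^\nu$ has $H^2(\Oh_{S^\nu})=0$, since its dualising
sheaf is a proper ideal. By Lemma~\ref{lem!q} and the Leray spectral
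sequence it has rational singularities. So its reflexive 1-forms extend to
$\wS$, by \cite{SS}. As $S$ is Gorenstein, $\Omega_S^{**}$ agrees with
$\Omega^1_S$ modulo torsion outside a finite set. We thus have a
pullback map $\Omega_S^{**}\hookrightarrow\pi_*\Omega^1_{\wS}$.
Now $H^2(\Theta_S)$ is dual to $H^0(\Omega_S^{**})=0$. The coboundary
$H^1(\Theta_S)\to H^2(\Omega^2_X)=\C$ is dual to
\[
H^1(\Omega^1_X)\to H^1(\Omega_S^{**})\subset\Ext^1_S(\Theta_S,\Oh_S),
\]
which is nonzero because $c_1(A)\ne0$ on $\wS$. Hence $H^2(\Theta')=0$.

Next, $\Theta''/\Theta'$ is a subsheaf of $\Oh_S(L)$. Its cokernel is
$(\Oh_X/I)(L)$ for an ideal $I\supset I_\Gamma J$, where $J$ is generated by
$f$ and its partial derivatives. Since $H^2(\Oh_S(L))=0$, it is enough to
prove that $H^1((\Oh_X/I)(L))=0$.

Localise at the generic point of any component of $\Sigma$, with maximal
ideal $\mathfrak m$. Because $f$ is a general member of its linear system,
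$\mathfrak b$ is integral over $\mathfrak mJ$. This is the generic validity
of Teissier's condition (c) for a family of plane curve singularities,
\cite{Te}, Chapter~II. For small $\eps>0$, Skoda's theorem in dimension 2
(\cite{La}, 9.6.C) gives inclusions of multiplier ideals
\[
\cJ(\mathfrak b^{2-\eps})\subset\cJ((\mathfrak mJ)^{2-\eps})
\subset\cJ(\mathfrak mJ^2)=J\cdot\cJ(\mathfrak mJ)\subset\mathfrak mJ\subset I.
\]
So, up to finite length, $\Oh_X/I$ is a quotient of
$\Oh_X/\cJ(\mathfrak b^{2-\eps})$, whose support has dimension~1.
Nadel vanishing gives $H^2(\cJ(\mathfrak b^{2-\eps})(L))=0$, and the required
vanishing follows.
\end{pf}

\paragraph{The case $h^0(L)\ge2$}
At a point $\frac1r(1,-1,b)$ with orbinates $x,y,z$, the sheaf $\Oh_X(L)$
is generated by $z,x^b,y^{r-b}$. The weighted blowup with weights
$\frac1r(r-b,b,b(r-b))$ makes this sheaf invertible, and its discrepancy
is the common weight of the three generators. So the blowup is Gorenstein,
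and the generators generate its anticanonical sheaf. Do this at every
singular point and take a crepant toric resolution $\widehat X$. The
birational transform $\widehat\Gamma\cong\PP^1$, with normal bundle $N$,
satisfies
\[
d(\Gamma)=-K_{\widehat X}\widehat\Gamma=\chi(N).
\]

The exceptional divisors of $\widehat X$ are intrinsic to the
singularities, so local vector fields on $X$ lift to $\widehat X$.
The resulting map $\Theta_X\to N$ is surjective with kernel $\Theta''$
outside a finite set. By Lemma~\ref{lem!obs}, $H^1(\Theta_X)\to H^1(N)$
is onto.

Deformations of $X$ are locally trivial, so $\widehat X$ deforms with $X$,
and this map is the obstruction to deforming $\widehat\Gamma$ along with it.
The relative Douady space is a countable union of manifolds. By Sard's
theorem, each of them is submersive over the deformation space at all
points above a general $X$. So the obstruction map is zero. Thus $H^1(N)=0$
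and $d(\Gamma)\ge0$, contradicting \eqref{eq!neg}.

\paragraph{The case $h^0(L)=1$}
Ingredient~\ref{ing!RR} and $A^3>0$ give $g=-2$ and $\mu=6$.
If $\sigma\ge22$, then by \eqref{eq!known} $\sigma=22$ and $\cB$ has at most
two points. For two points, $r_1+r_2=24$ and $Lc_2=24/r_1r_2$. The positive
values of $r_1r_2A^3$ are $11,15,17,23,29,33,35$, and all of them violate
$L^3<3Lc_2$. There remains
\[
\cB=\{\tfrac1{23}(1,-1,12)\},\qquad A^3=5/23.
\]

By \eqref{eq!neg}, $\Gamma$ passes through the singular point.
Measure orders along $\Gamma$ in units of $1/23$. Let $\alpha,\beta,\gamma$
be the orders of $x,y,z$, let $w(k)$ be the least order of a monomial of
class $6k$, and put $d=23A\Gamma$. Modulo torsion, $\Oh_\Gamma(kA)$ has
degree $(kd-w(k))/23$. So \eqref{eq!cond} gives $w(k)\le kd+23$ for $k\ge0$.
Equality holds for $k=2$ by \eqref{eq!neg}, and then for $k=1$ because
$2w(1)\ge w(2)$.

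Since $\gamma,11\beta\ge w(2)$, the value $w(1)$ is attained by $x^6$, so
$6\alpha=d+23$. Similarly $w(3)$ must be attained by $y^5$, so
$5\beta\le3d+23$. With $\alpha+\beta\ge23$, this gives $\alpha\ge7$,
$d\ge19$ and $\gamma\ge61$. A monomial of class $-6$ is divisible by one of
$y^6,x^{17},x^5z,y^{18}z,z^2$, and it follows that $d+w(-1)\ge115$. Hence
$h^1(\Oh_\Gamma(-A))\ge4$, and $h^0(\wS,\lfloor A\rfloor)\ge4$ by
\eqref{eq!cond}.

The mobile part $M$ of $|\lfloor A\rfloor|$ has $M^2\le AM\le10/23$, so
$M^2=0$ and $M$ is a sum of at least three fibres of a pencil. Thus $S$ is
covered by curves $C$ with $d'=23AC\le3$, and these must pass through the
singular point. By \eqref{eq!RR}, $h^0(X,3A)=2$. As $h^0(X,A)=0$, a nonzero
section of $3A$ does not vanish on a general $C$, and its total order along
the branches of $C$ at the singular point is at most $3d'\le9$. Every monomial
of class 18 has degree $\ge5$, so there is just one branch. On it the orders
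of $x,y,z$ are congruent to $4d',-4d',2d'$ modulo 23, so are all $\ge2$.
The section then has order $\ge10$. This contradiction completes the proof
of Ingredient~\ref{ing!K3}.

\subsection{Periods}

\begin{ingredient}[Period bound]
\label{ing!per}
If $h^0(L)\ge2$ and $X$ is general, then
$h^0(L)+\sigma\le20+\dim\Aut X$.
\end{ingredient}

\begin{pf}
Fix $X$ and let $f$ vary among sections with $S$ quasismooth. The primitive
cohomology $V\subset H^2(S,\Q)$ has Hodge numbers $(1,19-\sigma,1)$. The
residue sequence
\begin{equation}
\label{eq!res}
0\to H^3(X)\to H^3(X\setminus S)\to V(-1)\to0
\end{equation}
is an admissible variation of mixed Hodge structure. The 3-form
$\omega=1/f$ spans $F^3$. Its derivative in the direction $h\in H^0(L)$ is
the class $\nabla_h\omega=-[h\omega/f]$, whose residue lies in $F^1V$.
Let $\mathcal K$ be the space of $h$ for which this residue is zero at a
general $f$. Since $\dim F^1V=20-\sigma$, we must show that
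$\dim\mathcal K\le h^0(\Theta_X)$.

We claim that $\nabla_h\omega=0$ for $h\in\mathcal K$. The direction $h$ is
tangent to the fibre through $S$ of the period map on $|L|$. This fibre is
algebraic, so $h$ is tangent to the image of a smooth algebraic curve $B$
over which $V$ is constant. The monodromy of \eqref{eq!res} over $B$ is a
morphism of mixed Hodge structures from $H_1(B)$ to a pure structure of
weight $-1$. It therefore factors through the completion $\overline B$:
\[
\nu\colon H_1(\overline B)\to\Hom(V(-1),H^3(X)).
\]
If $\nu=0$, then \eqref{eq!res} is constant over $B$ by the theorem of the
fixed part \cite{SZ}. In that case $\nabla_h\omega$ is a multiple of
$\omega$ with zero residue, and the claim follows.

To see that $\nu=0$, let $X$ vary for a moment. As in \cite{Be}, the
differential of the period map of pairs is the residue map
\[
H^1(\Theta_X(-\log S))=H^1(\Omega^2_X(\log S))\to V^{1,1},
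\]
which is onto. So for a general pair the Hodge group of $V$ is
$\mathrm{SO}(V)$. This group is simple, as $\dim V$ is odd and at least~3.
By \cite{An}, the connected algebraic monodromy group of $V$ over $|L|$ is a
normal subgroup of it. There are two cases.

Suppose it is $\mathrm{SO}(V)$. We use an argument of Deligne \cite{De}.
At a general point, every Hodge substructure of $\Hom(V(-1),H^3(X))$ is
stable under connected monodromy, so has the form $\Hom(V(-1),H')$.
If $H'\ne0$, this contains a class of type $(1,-2)$. The image of $\nu$ has
only types $(-1,0)$ and $(0,-1)$, so $\nu=0$.

Suppose it is trivial. Then $V$ is isotrivial, and monodromy acts by Hodge
isometries, that is, by $\pm1$. We may take for $B$ the cover of degree
$\le2$ of the pencil $\langle f,h\rangle$ that kills the monodromy. Then
$H^1(\overline B)\otimes V$ occurs in $H^3$ of a smooth projective model of
the total space of the pencil. That model is birational to $X$ and has
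$h^{3,0}=0$. So $\overline B$ is rational, and again $\nu=0$.

Finally we reduce the order of the pole, following Griffiths. The sequence
\[
0\to\Omega^2_X(\log S)\to\Omega^2_X(S)\xrightarrow{\ d\ }
\Omega^3_X(2S)/\Omega^3_X(S)\to0
\]
is exact, and its coboundary sends $h\omega/f$, up to sign, to its class in
$\mathrm{Gr}^2_FH^3(X\setminus S)$. For $h\in\mathcal K$ the claim
gives $h\omega/f=d\beta+c\omega$, with
$\beta\in H^0(\Omega^2_X(S))=H^0(\Theta_X)$. Taking cohomology classes
shows that $c=0$. Hence $\dim\mathcal K\le h^0(\Theta_X)$.
\end{pf}

\subsection{Automorphisms}

\begin{ingredient}[Automorphism bound]
\label{ing!aut}
Suppose that $X$ has only quotient singularities and at least one of them,
that $|L|$ has a quasismooth member, and that $h^0(L)\ge4$. Then
$\dim\Aut X\le1$.
\end{ingredient}

Let $\cR$ be the Cox ring of $X$; its spectrum is smooth away from the
vertex. An action of $\Ga$ on $X$ gives a locally nilpotent derivation of
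$\cR$.

An action of $\Gm$ is linear near each fixed point, in orbinates of
rational weights. The {\em source} and {\em sink} are the fixed components
whose normal weights are all positive and all negative, respectively. By
Lemma~\ref{lem!vf}(b) below, each is a point or a curve. We use the
decomposition of \cite{BB}, together with the fact that $\Cl(X)$ has rank~1.
Let $X_0$ be the open set attracted to the source. If the source is a
curve, then $X_0$ is an orbifold $\C^2$-bundle over it, and $X\setminus X_0$
contains no divisor. If the source is a point of index $r$, then
$X_0=\C^3/(\Z/r)$ and $F=X\setminus X_0$ is a prime divisor. In that case,
and only then, there is a fixed component with exactly one negative weight;
it is unique, and $F$ is the closure of the set attracted to it.
The same statements hold for the sink, with signs reversed.

\begin{lem}
\label{lem!vf}
\begin{itemize}
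\item[(a)] If $\partial\ne0$ is a homogeneous locally nilpotent derivation of
$\cR$, then $\partial^2\ne0$ on $H^0(L)$.
\item[(b)] No nonzero vector field on $X$ vanishes along a divisor.
\item[(c)] No action of $\Gm$ has a fixed curve with normal weights of
opposite signs.
\end{itemize}
\end{lem}

\begin{pf}
(a) Let $f$ be general. If $\partial f=0$, then $S$ is covered by the
images of orbits. If $\partial f\ne0=\partial^2f$, then flowing for time
$-f/\partial f$ gives a dominant map $X\dashrightarrow S$. Neither is
possible for a K3 surface.

(b) Divide the field by the equation of the divisor $D$. Since
$H^1(\Oh_X(-D))=0$, the result lifts to a derivation $\partial$ of $\cR$ of
negative degree. By (a), $\partial^2f$ is a nonzero constant, so
$\cR=(\ker\partial)[\partial f]$. Then $\Spec\cR$ cannot have an isolated
singularity. So $\cR$ is a polynomial ring in four variables and
$\deg L\ge4$, which is false.

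(c) Take coordinates $s,\xi,\eta$ of weights $0,e,-e'$ at a general point of
the curve, with $e,e'>0$. Reversing the action, we may assume $e\le e'$. The
source is a point and $F=(\eta=0)$. The form
$dx_1dx_2dx_3/x_1x_2x_3$ on $X_0$ is invariant. So its orders along $\xi=0$
and $F$ are $ne'-1$ and $ne-1$ for some $n$. The first is $0$ or $-1$, so the
second is $\le0$. The form thus has no zeros and at least three polar
divisors, whence $\deg L\ge3$.
\end{pf}

Suppose now that $\dim\Aut X\ge2$. Then $\Aut X$ contains a subgroup $H$ of
the form $\Gm^2$, $\Ga^2$ or $\Ga\rtimes\Gm$, the last possibly commutative.
Let $v_1,v_2$ be a basis of its Lie algebra $\mathfrak h$. By
Lemma~\ref{lem!vf}(b), $v_1\wedge v_2$ is a nonzero section of
$\bigwedge^2\Theta_X=\Omega^1_X(L)$. The invariant rational functions
therefore form a field $\C(\phi)$, and $v_1\wedge v_2$ is proportional to
$d\phi$. Writing $\Phi_c$ for the fibres of $\phi$, we get
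\begin{equation}
\label{eq!N}
L\sim N+D_0,\qquad
N=-\operatorname{div}(d\phi)\sim2\Phi-\sum_c(\Phi_c-\Phi_{c,\mathrm{red}}).
\end{equation}
Here $D_0$ is the divisor of zeros of $v_1\wedge v_2$. Its components are the
invariant prime divisors with no dense orbit. Since $\Omega^1_X(N)$ has a
nonzero section, $\deg N>0$. So $\deg N$ is 1 or~2.

\paragraph{The group $\Gm^2$}
The three weights at a fixed point are pairwise independent, by
Lemma~\ref{lem!vf}(b). In the linear relation between them, two coefficients
have the same sign. The kernel of the remaining weight then violates
Lemma~\ref{lem!vf}(c).

\paragraph{The group $\Ga^2$}
Any two invariant prime divisors are the zeros and poles of an invariant
function. So all fibres of $\phi$ are irreducible, and their supports are
the only invariant prime divisors. At most one multiplicity is even, as
there is no 2-torsion in $\Cl(X)$. If there are more than two multiple
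fibres, then $\deg N>0$ allows only $(2,3,3)$ and $(2,3,5)$, and every
invariant divisor has degree $\ge2\deg N$. For $\deg N=1$ this is
contradicted by $D_0$, and for $\deg N=2$ by an invariant member of $|L|$.

Hence $N\sim G_1+G_2$ for two reduced fibres $G_i=(x_i=0)$, both of
degree~1, and $D_0=0$. We have $\phi=(x_1/x_2)^k$, where $k$ is the order of
$G_1-G_2$ in $\Cl(X)$ and so is odd.

Suppose $k=1$. On the open set where $v_1\wedge v_2\ne0$, the function $\phi$
is a morphism onto $\PP^1$, and each of its fibres is one reduced free
orbit. This open set is thus a $\Ga^2$-torsor over $\PP^1$, so it is
$\C^2\times\PP^1$. That is absurd, as its complement has
codimension~$\ge2$.

Suppose $k\ge3$. Then $x_1x_2$ spans the invariants in $H^0(L)$. Let
$\Lambda$ be the commutative local algebra of operators on $H^0(L)^*$
generated by $\mathfrak h$, with maximal ideal $\mathfrak n$. By Nakayama's
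lemma, $H^0(L)^*\cong\Lambda$. The anticanonical map, normalised by
$x_1x_2=1$, is then an equivariant map
$\lambda\colon X\setminus(G_1\cup G_2)\to1+\mathfrak n$, where $H$ acts
through $\exp\mathfrak h$. So $\log\lambda$ modulo $\mathfrak h$ is a function
of $\phi$. Restrict to a general arc transverse to $G_1$, with parameter $u$
such that $u^k=\phi$. By Weierstrass preparation, $u\lambda$ is $u+\rho$ times a
unit of $\Lambda[[u]]$, with $\rho\in\mathfrak n$. Moreover $\rho\ne0$, since
$G_1$ is not a fixed component of $|L|$. The polar part of $\log\lambda$ is
$\log(1+\rho/u)$, so $\rho^j\in\mathfrak h$ whenever $k\nmid j$. The last
nonzero term of $\rho,\rho^2,\rho^4,\dots$ now violates Lemma~\ref{lem!vf}(a).

\paragraph{The group $\Ga\rtimes\Gm$}
Let $\partial$ generate $\Ga$. Orient $\Gm$ so that $\partial$ lowers the
weights of functions by some $w\ge0$. Then $\Ga$ preserves $X_0$.

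Suppose first that the source is a curve $C$. If $\partial$ is tangent to
the fibres of $X_0\to C$, then this projection is $\phi$. Its fibres are
irreducible of odd multiplicity, so at most two are multiple, and
$\deg N\ge2$. But on a general fibre $\C^2$ the bivector $v_1\wedge v_2$
vanishes at the origin, hence on a curve. So $D_0\ne0$, against \eqref{eq!N}.

Therefore $w=0$ and $\Ga$ acts nontrivially on $C$. If the sink is a point,
we reverse $\Gm$. Otherwise the same applies to the sink, and we call this
the {\em two-curve case}. In it, the closure $F$ of the fibre over the fixed
point of $C$ has complement $\Ga\times\C^2$, so has degree~1. The sink gives
a second invariant divisor of degree~1.

In all cases we now have an invariant prime divisor $F$ with
$X\setminus F=\C^3/(\Z/r)$, and $\partial$ is triangular in suitable
homogeneous coordinates. According as $\partial$ is nonzero or zero at the
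origin, Lemma~\ref{lem!vf}(b) leaves two forms:
\begin{itemize}
\item[(i)] $r=1$ and $\partial=\partial/\partial t$, in coordinates $t,y,z$;
\item[(ii)] $\partial=y^j\partial/\partial x_2+h(y,x_2)\partial/\partial x_3$,
in coordinates $y,x_2,x_3$, where $h(0,x_2)=x_2^i$ and $i,j\ge1$.
Here we put $z=y^jx_3-\int_0^{x_2}h\,dx_2$.
\end{itemize}
In both, $\ker\partial=\C[y,z]$, with $y,z$ of positive weight. So
$\phi=y^p/z^q$ with $p,q>0$ minimal, and $\hcf(p,q)$ divides $r$. Let $Y,Z$
be the closures of $y=0$ and $z=0$. Computing with $d\phi/\phi$ gives
\[
N\sim Y+Z-\ord_F(d\phi/\phi)F.
\]
If $\phi$ is nonconstant on $F$, this order is 0 and $F\subset D_0$. If
$\phi$ has a zero or pole on $F$, the order is $-1$. Both contradict
\eqref{eq!N}. So we may assume $\phi=1$ on $F$. Writing $\Phi_1=eF+G$, we have
\begin{equation}
\label{eq!deg}
\begin{gathered}
p\deg Y=q\deg Z=e\deg F+\deg G,\\
\deg N=\deg Y+\deg Z-(e-1)\deg F.
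\end{gathered}
\end{equation}
If $p$ or $q$ were 1, this would give $\deg N\ge3$. So $p,q\ge2$. The
$H$-invariant prime divisors are $F,G,Y,Z$ and the remaining fibres.

\paragraph{Form (ii) does not occur}
Comparing weights gives $\deg Z\ge(i+1)j\deg Y$. If $\deg Y=1$, then $q$
divides $p$, so $r\ge q\ge3$. In that case \eqref{eq!deg} gives $e\ge2$ and
$(e-1)\deg F\le\deg Z$, so $\deg G\ge\deg Z\ge2$.

Sections of $L$ are polynomials with the same $\Z/r$-character as
$yx_2x_3$. By Lemma~\ref{lem!vf}(a) there are homogeneous sections $f_2$,
$f_1=\partial f_2$ and $f_0=\partial f_1\ne0$ with $\partial f_0=0$. Now
$y^jf_1-x_2f_0\in\C[y,z]$, and $z$ is a multiple of $x_2^{i+1}$ modulo $y$.
It follows that $y^j$ divides $f_0$. The divisor of $f_0$ is invariant of
degree~2. So, up to a scalar, either $f_0=y^j$, or $j=\deg Y=1$ and
$f_0=y^2$. In the second case $y$ and $x_2$ have the same character, and then
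$x_3$ has trivial character, which is impossible as $r\ge3$.

So $f_0=y^j$, and $f_1\equiv x_2$ modulo $y$. The image of $\partial$ lies in
the ideal $(y,x_2^i)$, so $i=1$. If $j=\deg Y=1$, all three coordinates have
the same character and its square is trivial, again impossible. Hence
$j\deg Y=2$ and $\deg Z\ge4$. The section $f_1^2-2f_0f_2$ of $2L$ is killed
by $\partial$ and is congruent to $x_2^2$ modulo $y$. So it equals
$cz+c'y^n$ with $c\ne0$, and $c'=0$ because $q\ne1$. Its divisor has
degree~4, so is exactly $Z$. Thus $Z\sim2jY$, giving $q=1$ after all.

\paragraph{Form (i): the fixed points}
Here $\Cl(X)=\Z F$, and $H^0(nA)$ is the space of polynomials in $t,y,z$
with a pole of order $\le n$ on $F$. The integers $p,q$ are coprime. Write
$a=\deg Y=qk$ and $b=\deg Z=pk$, where we may assume $a<b$. The form
$dt\,dy\,dz$ has a double pole on $F$, and by Lemma~\ref{lem!vf}(b) so has
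$dy\wedge dz$. The latter is a multiple of $yz\,(dy/y)\wedge(d\phi/\phi)$,
whose pole has order at most $a+b+1-e=\deg N\le2$. Therefore
\[
e=a+b-1,\qquad\deg G=k(pq-p-q)+1\ge k+1.
\]
So $F$ is the only invariant divisor of degree~1, and the two-curve case is
excluded. The source is the origin $P_0$, and $w=\wt t>0$.

By Lemma~\ref{lem!vf}(c), the fixed component with one negative weight is a
point $P_1$. The rest of the fixed locus is either a point $P_2$ with one
positive weight and a sink point $P_3$, or a sink curve, which we denote by both
$P_2$ and $P_3$. Let $r_n$ be the index of $P_n$, and $s_n$ the sum of the
weights there. For $n\ge1$, let $-\delta_n$ be the weight of a local equation of
$F$ at $P_n$. Then $\delta_2\le\delta_3$, and the form $dt\,dy\,dz$ shows that
$s_n=s_0-2\delta_n$.

Take orbinates $\xi,\eta_1,\eta_2$ at $P_1$, with $F=(\xi=0)$ and weights
$-\delta_1,b_1,b_2$, where $0<b_1\le b_2$. The local equations $\xi^ay$ and
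$\xi^bz$ of $Y$ and $Z$ restrict on $F$ to $u^q$ and $u^p$, for a homogeneous
polynomial $u$. Suppose $u$ is not constant. Then both equations have weight
$\ge2b_1$, so vanish on the $\xi$-axis. But $Y$ and $Z$ meet transversally
outside $F$, so one equation contains a term $\xi^n\eta_1$, of weight
$\le b_1$. This contradiction shows that $Y$ and $Z$ avoid $P_1$.

Consequently $r_1$ divides $k$, and we may take $\xi=y^{-1/a}$, so that
$\partial\xi=0$. Rescale the weights to make $\delta_1=1$. Then $t,y,z$ have
weights $w,a,b$, and
\[
s_0=w+e+1,\qquad b_1+b_2=w+e.
\]
For $n=0,1$, a product of three linearisations of $A$ vanishes on every fixed
component except $P_n$. The localisation formula therefore gives
\begin{equation}
\label{eq!loc}
A^3=\frac{\delta_2\delta_3}{wab}=\frac{(\delta_2-1)(\delta_3-1)}{r_1b_1b_2}.
\end{equation}

Let $\eps>0$ generate the group $\Z w+\Z a+\Z b$ of weights of rational
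functions on $X$. We claim that
\begin{equation}
\label{eq!s2}
s_2\le-\eps,\quad\text{that is,}\quad2\delta_2\ge w+e+1+\eps.
\end{equation}
This is clear for a sink curve. Otherwise, let $F'$ be the complement of the
open cell of $P_3$. It has degree $r_3$, and its local equation at $P_2$ is the
only orbinate there of positive weight.

Suppose $r_3\ge3$. By quasismoothness, some homogeneous section of $L$ has a
linear term at $P_3$. The product of the other two orbinates is a function on
$X$, of weight $\le-\eps$. So, as a polynomial, the section has weight
$\ge s_0+\eps$. It does not vanish on $F'$, which has degree $\ge3$, so its
weight is $\le2\delta_2$. This gives \eqref{eq!s2}.

Suppose $r_3=1$. Then $h^0(A)\ge2$, so we may choose $t$ to have a simple
pole. If $k\ge3$, the only elements of $\C[y,z]$ with a pole of order $\le3$
are the constants. Then $\partial$ has a single Jordan block on $H^0(L)$, of
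size $\ge4$. So some $f_3\in H^0(L)$ has $\partial f_3=t^2$, and $f_3-t^3/3$ is
constant. This is absurd, as $t^3$ has a triple pole. So $k\le2$ and $r_1=1$.
Since $X$ is singular, $r_2\ge3$. The axis of positive weight at $P_2$ is a
curve ending at $P_3$, on which the weights of rational functions are
multiples of $r_2(\delta_3-\delta_2)$. Hence some coordinate at $P_3$ has weight
$\le-3(\delta_3-\delta_2)$, and $s_2=s_3+2(\delta_3-\delta_2)\le-2\eps$.
This proves \eqref{eq!s2}.

\paragraph{Form (i) with $P_1$ fixed by $\Ga$}
On $F$ we have $\partial=\eta_1^i\,\partial/\partial\eta_2$ up to a scalar,
with $i\ge1$. So $b_2=ib_1+w$ and $b_1=e/(i+1)$. As $\partial$ has no zero
outside $F$, it also contains a term $\xi^j\partial/\partial\eta_n$ with
$j\ge1$. Here $n=1$, because $b_2>w$. Thus $w=j+e/(i+1)$ and $b_2=e+j$.
Now \eqref{eq!loc} and \eqref{eq!s2} give
\begin{equation}
\label{eq!A}
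\frac{r_1e}{ab}\cdot\frac{e+j}{e+(i+1)j}>
\Bigl(\frac{w+e-1}{w+e+1}\Bigr)^2.
\end{equation}
Using $i,j,w\ge1$, we deduce that
\[
\frac{r_1}k\cdot\frac{p+q}{pq}>\frac e{e+2}.
\]
Since $r_1$ is an odd divisor of $k$ and $e=k(p+q)-1$, this forces $k=1$ and
$(a,b)=(2,3)$. For $i=1$, $i=2$ and $i\ge3$, the left side of \eqref{eq!A} is
then at most $\frac59$, $\frac{10}{21}$ and $\frac5{12}$. The right side is
at least $\frac9{16}$, $\frac{64}{121}$ and $\frac49$ respectively. So this case
does not occur.

\paragraph{Form (i) with $P_1$ moved by $\Ga$}
Now $r_1=1$, and there are coordinates $\xi,\eta,\tau$ at $P_1$, of weights
$-1,e,w$, with $\partial=\partial/\partial\tau$. Change $t$ by an element of
$\C[y,z]$ of weight $w$ to make its pole order $n\ge1$ minimal. The function
$t-\tau$ depends only on $\xi,\eta$, so its leading term is a multiple of
$\xi^{-n}\eta^l$, and $w=n+le$. In particular $w,\eps\ge1$. By \eqref{eq!loc}
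and \eqref{eq!s2},
\[
\frac{a+b-1}{ab}\ge\Bigl(\frac{w+a+b-1}{w+a+b+1}\Bigr)^2.
\]
If $(a,b)\ne(2,3)$, the left side is at most $3/5$ and the right side at least
$49/81$. So $(a,b)=(2,3)$ and $e=4$, and the inequality gives $w\le4$. Thus
$l=0$. If $w$ were 2, 3 or 4, we could lower $n$ by subtracting a multiple of
$y$, $z$ or $y^2$. So $w=1$.

After scaling $t$, we may use $t-\xi^{-1}$ and $(\phi-1)/\xi^4$ as the
coordinates $\tau$ and $\eta$. Up to the sign of $z$, this gives
\[
t=\xi^{-1}+\tau,\qquad y=\xi^{-2},\qquad z=\xi^{-3}(1+\xi^4\eta)^{-1/2}.
\]
These formulas determine the valuation $\ord_F$ on $\C[t,y,z]$. So they
determine the ring $\bigoplus H^0(nA)$, and hence $X$. But a Borel subgroup
acts on $V_5$ with weights $(w,a,b)=(1,2,3)$ and $\delta_1=1$, and its unipotent
part moves both $y^6$ and $xy^5$; see section~\ref{sec!ex}. So the same formulas
hold there, and $X\cong V_5$. As $X$ is singular, this contradiction
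proves Ingredient~\ref{ing!aut}.

\subsection{Proofs of Theorems~\ref{thm!ineq} and~\ref{thm!geom}}

Theorem~\ref{thm!geom} is the combination of
Ingredients~\ref{ing!K3}--\ref{ing!aut}.

For Theorem~\ref{thm!ineq}, let $X$ be any Fano 3-fold of index~2. If $\cB$ is
empty, then $X$ is a del Pezzo 3-fold with $A^3\le5$, and $X\cong V_5$ if
$A^3=5$; see \cite{PR}, section~1. In the other degrees $h^0(L)=4A^3+3\le19$.

If $\cB$ is not empty, replace $X$ by a general deformation. When
$h^0(L)\le3$, the inequality follows from Ingredient~\ref{ing!K3}. When
$h^0(L)\ge4$, it follows from Theorem~\ref{thm!geom}.

If $|A|$ is empty, then $h^0(L)=\mu-5$ and $\sigma\ge2\mu$. So $\mu\le8$ and
$h^0(L)\le3$. Both bounds are attained in section~\ref{sec!ex}.\QED

\section{Counting the Hilbert series}
\label{sec!list}

We prove Theorem~\ref{thm!main}. Write the index of a point of $\cB$ as
$r=2m+2k+1$, and put $\kappa=\sum_\cB k$. A basket is then a finite multiset of
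pairs $(m,k)$ with $m\ge1$, $k\ge0$ and $\hcf(m,2k+1)=1$. The number of baskets
with given $\mu,\kappa$ is the coefficient of $x^\mu y^\kappa$ in
$\prod(1-x^my^k)^{-1}$, the product taken over these pairs.
Table~\ref{tab!count} lists the coefficients that we need.

\begin{table}[h]
\[
\begin{array}{c|cccccccc}
\mu\backslash\kappa&0&1&2&3&4&5&6&7\\
\hline\hline
1&1&1&1&1&1&1&1&1\\
2&2&2&3&3&4&4&5\\
3&3&3&6&8&9&12&15\\
4&5&6&11&15&21&26\\
\hline
5&7&10&18&28\\
6&11&15&31&48&71\\
7&15&24&48\\
8&22&36\\
\hline
\end{array}
\]
\caption{Numbers of baskets\label{tab!count}}
\end{table}

Since $\sigma=2\mu+2\kappa$, Theorem~\ref{thm!ineq} and the condition $A^3>0$
become
\begin{equation}
\label{eq!count}
3\mu+2\kappa\le18-4g
\quad\text{and}\quad
\sum_\cB\frac{m^2}r<\mu+2g.
\end{equation}

\paragraph{Genus at least 3}
By \cite{PR}, a non-Gorenstein $X$ has $g\le3$, and those with $g=3$ form one
family. The del Pezzo 3-folds give one further series for each of $g=3,4,5$.

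\paragraph{Genus 0, 1 and 2}
The second condition of \eqref{eq!count} excludes only the empty basket in
genus~0. Summing over the range allowed by the first gives 125, 44 and 15
baskets respectively.

\paragraph{Genus $-1$}
The second condition requires $\mu\ge3$, and the first then allows 275
baskets. Four of them have $A^3\le0$. These are the three with
$(\mu,\kappa)=(3,0)$, and $\{\frac15(1,4,2),\frac15(2,3,2)\}$. This leaves 271.

\paragraph{Genus $-2$}
Here $h^0(L)\ge1$ gives $\mu\ge6$, so we have the 321 baskets in the last three
rows of the table. For $\mu=6$ and $\kappa=0,\dots,4$, the second condition of
\eqref{eq!count} fails for $11,13,17,9,9$ baskets. It also fails for the four
baskets with $(\mu,\kappa)=(7,0)$ and at most two points. Six more, with
$(\mu,\kappa)=(6,4)$, have $Lc_2\le0$: the five with six points, and the one
with five points of index~5. This leaves 252.

\medskip
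The total is $252+271+125+44+15+4=711$.\QED

\end{document}
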